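# A short proof that spectra form the free stable model category on one object

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lenhardt proved that left Quillen functors from sequential spectra to a stable model category $\mathcal C$, localized at the natural weak equivalences, form a category equivalent to $\operatorname{Ho}\mathcal C$. We give a short proof in the same generality. It rests on one extension lemma, proved with one factorization and one lift per spectrum level. Essential surjectivity, fullness and faithfulness follow by applying it to diagrams indexed by the empty graph, two points and a circle.

## 1. The theorem

Throughout, $\mathcal C$ is a *stable model category*: a pointed model category with small colimits whose suspension $\Sigma\colon\operatorname{Ho}\mathcal C\to\operatorname{Ho}\mathcal C$ is an equivalence. (Small colimits are also used in [L], from §3 on.) We assume no functorial factorizations, cofibrant generation, properness or simplicial structure.

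Let $\mathrm{Sp}$ be the category of sequential spectra of pointed simplicial sets with the stable model structure [BF], and let $\mathbb S$ be the sphere spectrum. Write $\mathcal Q(\mathcal D,\mathcal C)$ for the category of left Quillen functors $\mathcal D\to\mathcal C$ and natural transformations. A transformation is a *weak equivalence* if it is one at every cofibrant object. Let $h\mathcal Q(\mathcal D,\mathcal C)$ be the localization at these maps, formed a priori in a larger universe. For $\mathcal D=\mathrm{Sp}$ we write $\mathcal Q$ and $h\mathcal Q$.

**Theorem** (Lenhardt [L, Theorem 1.2]). *Evaluation at the sphere spectrum is an equivalence of categories*
$$\mathrm{ev}\colon h\mathcal Q\longrightarrow\operatorname{Ho}\mathcal C,\qquad L\longmapsto L(\mathbb S).$$

### Previous work

Schwede and Shipley [SS, Theorem 5.1] showed that every cofibrant and fibrant object is $L(\mathbb S)$ for some $L\in\mathcal Q$, and that $L$ is unique up to a chain of weak equivalences. Lenhardt refined their method to obtain the equivalence of categories. Barnes and Roitzheim [BR] build on his result.

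There are analogous universal properties for derivators ([He], [CT, Appendix A]) and for presentable $\infty$-categories [Lu, Corollary 1.4.4.6]. These classify homotopy coherent functors, so deducing the Theorem from them would also require a rectification theorem. Lenhardt's is the only proof of the Theorem in this generality that I know of.

### What is new

The contribution is the proof. Lenhardt's argument uses:

- the unstable classification of cosimplicial frames;
- a simplicial structure and a loop functor on $\mathcal C^\Delta$;
- a model structure on cospectra in $\mathcal C^\Delta$;
- an auxiliary class of "realization weak equivalences" and their lifting properties;
- a tower of mapping spaces, whose homotopy groups are compared at all base points.

The proof below uses none of these. Instead of constructing a map into a prescribed functor, we construct the target together with the map (Lemma 2). This is scarcely harder than constructing a single functor, and it implies the whole Theorem.

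Several ideas are borrowed. The description of functors out of $\mathrm{Sp}$ in Lemma 1 comes from [SS] and [L], and is reproved here. Lemma 2 is a relative version of their existence constructions; compare [L, Theorem 6.3]. Lemmas 1(iii) and 2 are a form of Waldhausen's approximation properties [W]. That such properties yield equivalences of homotopy categories is known from [C], [RB] and [BM]. We give a direct argument instead of using those theorems.

The proof occupies §§3–5. In §6 we deduce the other forms in which Lenhardt states the result.

## 2. Standard background

None of the following facts involves the stability of $\mathcal C$ or requires functorial factorizations.

### Model categories

We use the elementary theory of [DS] freely, together with three further facts.

**(M1)** Let $j\colon X\to Y$ be a cofibration of cofibrant objects and $u\colon X\to A$ a map to a fibrant object. If a morphism $\varphi\colon Y\to A$ of $\operatorname{Ho}\mathcal C$ satisfies $\varphi j=u$ there, then $\varphi$ has a representative $w$ with $wj=u$ in $\mathcal C$.

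This is homotopy extension. Take any representative $w'$ and a right homotopy $X\to A^I$ from $w'j$ to $u$. Extend it over $Y$ by lifting $w'$ through the acyclic fibration $A^I\to A$, and take the other end.

**(M2)** A transformation of left Quillen functors is a weak equivalence if and only if its mate, the corresponding transformation of right adjoints, is a weak equivalence at all fibrant objects [Ho, 1.4.4].

**(M3)** A right adjoint is right Quillen if it preserves acyclic fibrations and fibrations between fibrant objects [D, A.2].

### Spectra

The model category $\mathrm{Sp}$ is simplicial. Its acyclic fibrations are the level acyclic fibrations, and its fibrant objects are the levelwise Kan $\Omega$-spectra. A level fibration between fibrant spectra is a fibration. See [BF, §2], and the proof of [SS, Lemma 4.2] for the last assertion.

The left adjoint $F_n$ of $E\mapsto E_n$ is left Quillen, and $\mathbb S=F_0S^0$.

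### Frames

Left adjoints $X\colon\mathrm{sSet}_*\to\mathcal C$ correspond to cosimplicial objects by $X^m=X(\Delta[m]_+)$ [Ho, 3.1.6]. We identify the two. The functor $X\mapsto X(S^0)$ is left adjoint to the constant cosimplicial object functor $c$.

We give $\mathcal C^\Delta$ the Reedy model structure [Ho, 5.2.5], and call $X$ a *frame* if it is left Quillen.

**(F1)** A map $X\to Y$ is an (acyclic) Reedy cofibration if and only if
$$X(K')\cup_{X(K)}Y(K)\to Y(K')$$
is an (acyclic) cofibration for every inclusion $K\subset K'$ [Ho, 5.4.1, 5.7.1].

**(F2)** $X$ is a frame if and only if it is Reedy cofibrant and all the maps $X^m\to X^0$ are weak equivalences [Ho, 3.6.8].

**(F3)** A map of frames that is a weak equivalence at $S^0$ is one at every $K$. Indeed, it is a degreewise weak equivalence by (F2), so (F1) and Ken Brown's lemma apply.

For a frame $X$, the object $X(\Delta[1]_+)$ is a cylinder on $X(S^0)$. By the definition of suspension we may therefore identify
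$$X(S^1)=\Sigma X(S^0)\quad\text{in }\operatorname{Ho}\mathcal C,$$
naturally in $X$.

Put $\sigma X=X(-\wedge S^1)$. The functor $\sigma$ preserves frames, and by (F1) it preserves Reedy cofibrations.

## 3. Functors out of spectra

For a left adjoint $L\colon\mathrm{Sp}\to\mathcal C$ put $L_n=LF_n$. The canonical maps $F_{n+1}(K\wedge S^1)\to F_nK$ induce maps $\lambda_n\colon\sigma L_{n+1}\to L_n$.

**Lemma 1.**

(i) *The assignment $L\mapsto(L_n,\lambda_n)_{n\ge0}$ is an equivalence from the category of left adjoints $\mathrm{Sp}\to\mathcal C$ to the category of sequences of cosimplicial objects $L_n$ with maps $\sigma L_{n+1}\to L_n$.*

(ii) *$L$ is left Quillen if and only if each $L_n$ is a frame and each $\lambda_n$ is a weak equivalence at $S^0$.*

(iii) *A map $\alpha\colon L\to M$ in $\mathcal Q$ is a weak equivalence if $\alpha_{\mathbb S}$ is.*

*Proof.* (i) A functor $R\colon\mathcal C\to\mathrm{Sp}$ is the same as a sequence of functors $R_n\colon\mathcal C\to\mathrm{sSet}_*$ with maps $R_n\to\Omega R_{n+1}$. A natural transformation of such functors is a compatible sequence of natural transformations.

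If $R$ has a left adjoint $L$, then $R_n$ has the left adjoint $LF_n$. Conversely, suppose each $R_n$ has a left adjoint $L_n$, and let $\lambda_n$ be the mate of $R_n\to\Omega R_{n+1}$. Define
$$L(E)=\operatorname{coeq}\Big(\bigvee_n L_{n+1}(E_n\wedge S^1)\rightrightarrows\bigvee_n L_n(E_n)\Big),$$
using the $\lambda_n$ and the structure maps of $E$. Maps $L(E)\to A$ are exactly compatible families $E_n\to R_nA$, so $L$ is left adjoint to $R$. Passing to mates gives (i).

(ii) The conditions are necessary because $F_n$ is left Quillen and $F_{n+1}S^1\to F_nS^0$ is a stable equivalence of cofibrant spectra.

Conversely, suppose they hold. Then the right adjoint $R$ takes (acyclic) fibrations to level (acyclic) fibrations. By (F3) and (M2), applied to the $\lambda_n$, it takes fibrant objects to $\Omega$-spectra. Hence (M3) applies.

(iii) The $\lambda_n$ give isomorphisms $\Sigma L_{n+1}(S^0)\cong L_n(S^0)$, natural in $L$. Since $\Sigma$ reflects isomorphisms, induction shows that every $\alpha_n$ is a weak equivalence at $S^0$. By (F3) and (M2), the mate of $\alpha$ is a level equivalence at every fibrant object. Apply (M2) again. ∎

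## 4. The extension lemma

**Lemma 2.** *Let $L\in\mathcal Q$ and let $a\colon L(\mathbb S)\to A$ be a map to a fibrant object. There are a map $i\colon L\to M$ in $\mathcal Q$ and a weak equivalence $q\colon M(\mathbb S)\to A$ such that $q\,i_{\mathbb S}=a$ and every $i_n$ is a Reedy cofibration.*

*Proof.* We also write $\lambda_n$ for its component $L_{n+1}(S^1)\to L_n(S^0)$.

*Desuspend.* Put $A_0=A$ and $a_0=a$. Since $\Sigma$ is essentially surjective and full, we can successively choose fibrant objects $A_{n+1}$, isomorphisms $\varepsilon_n\colon\Sigma A_{n+1}\to A_n$ in $\operatorname{Ho}\mathcal C$, and maps $a_{n+1}\colon L_{n+1}(S^0)\to A_{n+1}$ in $\mathcal C$ such that
$$\varepsilon_n\circ\Sigma a_{n+1}=a_n\lambda_n\quad\text{in }\operatorname{Ho}\mathcal C.\tag{1}$$

*Factor.* Factor the adjoint of $a_n$ as a Reedy cofibration followed by an acyclic Reedy fibration:
$$L_n\xrightarrow{\ i_n\ }M_n\xrightarrow{\ p_n\ }cA_n.$$
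By (F2), $M_n$ is a frame. The component $q_n\colon M_n(S^0)\to A_n$ of $p_n$ is a weak equivalence.

*Lift.* Consider the isomorphism
$$\varepsilon_n\circ\Sigma q_{n+1}\colon M_{n+1}(S^1)\to A_n$$
in $\operatorname{Ho}\mathcal C$. By (1), its restriction along the cofibration $L_{n+1}(S^1)\to M_{n+1}(S^1)$ is $a_n\lambda_n$. By (M1), it has a representative $w_n$ that restricts to $a_n\lambda_n$ strictly. This $w_n$ is a weak equivalence, since it represents an isomorphism. Its adjoint is the bottom map of a commutative square
$$\begin{array}{ccc}
\sigma L_{n+1}&\xrightarrow{\ i_n\lambda_n\ }&M_n\\
{\scriptstyle\sigma i_{n+1}}\big\downarrow&&\big\downarrow{\scriptstyle p_n}\\
\sigma M_{n+1}&\longrightarrow&cA_n.
\end{array}$$
The left map is a Reedy cofibration, so there is a lift $\mu_n\colon\sigma M_{n+1}\to M_n$. At $S^0$ we have $q_n\mu_n=w_n$, so $\mu_n$ is a weak equivalence there.

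By Lemma 1, the sequence $(M_n,\mu_n)$ defines $M\in\mathcal Q$. The equations $\mu_n\circ\sigma i_{n+1}=i_n\lambda_n$ say that the $i_n$ define a map $i\colon L\to M$. Take $q=q_0$. ∎

## 5. Proof of the Theorem

A *graph in $\mathcal Q$* is a finite directed graph with an object $L_v\in\mathcal Q$ for each vertex $v$ and a map $f_e\colon L_{s(e)}\to L_{t(e)}$ for each edge $e\colon s(e)\to t(e)$.

**Lemma 3.** *Given a graph in $\mathcal Q$, let $a_v\colon L_v(\mathbb S)\to A$ be a cocone in $\operatorname{Ho}\mathcal C$, so that $a_{t(e)}\,\mathrm{ev}(f_e)=a_{s(e)}$ for all $e$. Then there are maps $j_v\colon L_v\to M$ in $\mathcal Q$ and an isomorphism $q\colon M(\mathbb S)\to A$ in $\operatorname{Ho}\mathcal C$ such that*
$$j_{t(e)}f_e=j_{s(e)}\ \text{ in }h\mathcal Q,\qquad q\circ\mathrm{ev}(j_v)=a_v\ \text{ in }\operatorname{Ho}\mathcal C.$$

*Proof.* We may assume that $A$ is fibrant. Put $V=\bigvee_vL_v$ and $P=\bigvee_eL_{s(e)}$; both lie in $\mathcal Q$. Define $u_0,u_1\colon P\to V$ on the summand indexed by $e$ as the inclusion of $L_{s(e)}$, and as $f_e$ followed by the inclusion of $L_{t(e)}$, respectively. Representatives of the $a_v$ give a map $a\colon V(\mathbb S)\to A$ whose composites with $u_0$ and $u_1$ are homotopic.

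Let $T$ be the homotopy coequalizer of $u_0$ and $u_1$, that is, the pushout
$$T(E)=V(E)\cup_{P(E)\vee P(E)}P(E\wedge\Delta[1]_+).\tag{2}$$
It has a right adjoint, namely the corresponding pullback of right adjoints. If $k\colon E\to E'$ is an (acyclic) cofibration, then $T(k)$ is a pushout of $V(k)$ followed by a pushout of
$$P\big(E\wedge\Delta[1]_+\cup_{E\wedge\partial\Delta[1]_+}E'\wedge\partial\Delta[1]_+\big)\longrightarrow P(E'\wedge\Delta[1]_+).$$
Both are (acyclic) cofibrations, the second because $\mathrm{Sp}$ is simplicial. Thus $T\in\mathcal Q$.

The two end inclusions $P\to P(-\wedge\Delta[1]_+)$ are sections of the same weak equivalence, so they agree in $h\mathcal Q$. Hence $V\to T$ coequalizes $u_0$ and $u_1$ in $h\mathcal Q$.

Since $P(\mathbb S\wedge\Delta[1]_+)$ is a cylinder on $P(\mathbb S)$, a homotopy from $au_0$ to $au_1$ extends $a$ to a map $T(\mathbb S)\to A$. Apply Lemma 2 to this map, and let $j_v$ be the composite $L_v\to V\to T\to M$. ∎

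The Theorem follows from three choices of graph.

**Essential surjectivity.** Take the empty graph. Lemma 3 gives $M(\mathbb S)\cong A$ for any $A$.

**Fullness.** Let $\varphi\colon L(\mathbb S)\to L'(\mathbb S)$ be a morphism of $\operatorname{Ho}\mathcal C$. Take two vertices $x,y$ labelled $L,L'$ and no edges, with $a_x=\varphi$ and $a_y=\mathrm{id}$. Then $\mathrm{ev}(j_y)=q^{-1}$, so $j_y$ is a weak equivalence by Lemma 1(iii). Therefore
$$\mathrm{ev}(j_y^{-1}j_x)=q\circ\mathrm{ev}(j_x)=\varphi.$$

**Faithfulness.** Let $\zeta,\zeta'\colon L\to L'$ be morphisms of $h\mathcal Q$ with $\mathrm{ev}(\zeta)=\mathrm{ev}(\zeta')$. Represent each by a zigzag of positive length whose backward arrows are weak equivalences. Join the two zigzags at their initial vertex $x$ and at their final vertex $y$. This gives a circular graph in $\mathcal Q$.

Let $a_v\colon L_v(\mathbb S)\to L'(\mathbb S)$ be the image under $\mathrm{ev}$ of the part of the zigzag from $v$ to $y$. The two definitions of $a_x$ agree by hypothesis. So the $a_v$ form a cocone with $a_y=\mathrm{id}$.

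Apply Lemma 3. As before, $j_y$ is a weak equivalence. Following the relations $j_{t(e)}f_e=j_{s(e)}$ along each zigzag gives
$$j_y\zeta=j_x=j_y\zeta'\quad\text{in }h\mathcal Q.$$
Hence $\zeta=\zeta'$. This proves the Theorem. ∎

## 6. The other forms of the theorem

### Uniqueness and the smash product

Lenhardt also expresses the Theorem as a universal property that determines $\operatorname{Ho}\mathrm{Sp}$ up to monoidal triangulated equivalence. This is a formal consequence, along the lines of [L, §7].

Composition of left Quillen functors preserves weak equivalences in each variable. So the categories $h\mathcal Q(\mathcal D,\mathcal C)$ are the hom-categories of a 2-category of stable model categories. Passing to homotopy categories of cofibrant objects is a 2-functor on it.

Call a stable model category $\mathcal U$ *free on a cofibrant object $u$* if $\mathrm{ev}_u\colon h\mathcal Q(\mathcal U,\mathcal C)\to\operatorname{Ho}\mathcal C$ is an equivalence for all stable $\mathcal C$. Composition makes $h\mathcal Q(\mathcal U,\mathcal U)$ a strict monoidal category acting on each $h\mathcal Q(\mathcal U,\mathcal C)$. If $\mathcal U$ is free on $u$, transport along $\mathrm{ev}_u$ makes $\operatorname{Ho}\mathcal U$ monoidal with unit $u$, and makes each $\operatorname{Ho}\mathcal C$ a module over it. Derived left Quillen functors are module functors, because precomposition and postcomposition commute.

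By the Theorem, this applies to $(\mathrm{Sp},\mathbb S)$, which gives [L, Theorem 1.3].

**Corollary 4.** *If $\mathcal U$ is free on $u$, there is a Quillen equivalence $F\colon\mathrm{Sp}\to\mathcal U$ with $F(\mathbb S)\cong u$ in $\operatorname{Ho}\mathcal U$, whose derived functor is a monoidal and triangulated equivalence.*

*Proof.* Choose left Quillen functors $F\colon\mathrm{Sp}\to\mathcal U$ and $G\colon\mathcal U\to\mathrm{Sp}$ with $F(\mathbb S)\cong u$ and $G(u)\cong\mathbb S$ in the homotopy categories. Freeness gives $GF\cong\mathrm{id}$ and $FG\cong\mathrm{id}$ in the 2-category. So the derived functor of $F$ is an equivalence. It is exact, like every derived left Quillen functor between stable model categories [Ho, 6.4.1].

Make $(F,G)$ an adjoint equivalence in the 2-category. Then $L\mapsto FLG$ is a monoidal equivalence $h\mathcal Q(\mathrm{Sp},\mathrm{Sp})\to h\mathcal Q(\mathcal U,\mathcal U)$. The natural isomorphism $FLG(u)\cong F(L(\mathbb S))$ identifies it with the derived functor of $F$. ∎

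### Strict extension into a fibrant target

Theorem 6.10 of [L] is a point-set version of the Theorem. Its statement refers to the right adjoint $\Omega$ of $\sigma$ on $\mathcal C^\Delta$. There, $M\in\mathcal Q$ is called *fibrant* if $M_0$ is Reedy fibrant and the adjoint structure maps $M_{n+1}\to\Omega M_n$ are Reedy fibrations.

In that case $M(\mathbb S)$ is fibrant. The map $M_0\to cM(\mathbb S)$ is a Reedy fibration, since its relative matching maps are an identity in degree $0$ and the matching maps of $M_0$ in positive degrees.

**Corollary 5.** *Let $L,M\in\mathcal Q$ with $M$ fibrant.*

(a) *Every map $f\colon L(\mathbb S)\to M(\mathbb S)$ equals $\alpha_{\mathbb S}$ for some $\alpha\colon L\to M$.*

(b) *If $\alpha,\beta\colon L\to M$ are homotopic at $\mathbb S$, there is a homotopy $L(-\wedge\Delta[1]_+)\to M$ from $\alpha$ to $\beta$.*

(c) *If $\alpha_{\mathbb S}$ is a weak equivalence, so is $\alpha$.*

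*Proof.* Let $M\to T$ be a map in $\mathcal Q$ that is a Reedy cofibration at each level. We claim that every retraction $\rho\colon T(\mathbb S)\to M(\mathbb S)$ extends to a retraction $r\colon T\to M$.

Enlarging $T$ by Lemma 2, we may assume that $\rho$ is a weak equivalence. By Lemma 1(iii), each $M_n\to T_n$ is then an acyclic Reedy cofibration. Choose a retraction $r_0\colon T_0\to M_0$ by lifting the adjoint of $\rho$ through $M_0\to cM(\mathbb S)$. Inductively, choose a retraction $r_{n+1}$ by lifting
$$T_{n+1}\to\Omega T_n\xrightarrow{\ \Omega r_n\ }\Omega M_n$$
through $M_{n+1}\to\Omega M_n$. This proves the claim.

For (a), take $T=M\vee L$ and $\rho=(\mathrm{id},f)$.

For (b), let $T$ be the homotopy coequalizer (2) of $\alpha$ and $\beta$, and define $\rho$ by a homotopy at $\mathbb S$. The map $M\to T$ is a pushout of $L\vee L\to L(-\wedge\Delta[1]_+)$, which is a levelwise Reedy cofibration by (F1). So the claim applies, and $r$ restricts to the required homotopy.

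Part (c) is Lemma 1(iii). ∎

These are parts (a)–(c) of [L, Theorem 6.10]. Its part (d) states the Theorem with morphisms computed as homotopy classes of maps into fibrant replacements. In that form, fullness is (a), faithfulness is (b), and essential surjectivity is Lemma 2 with $L=0$.
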